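\documentclass[11pt,fleqn]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rt}{\mathfrak r}
\newcommand{\bd}{\widetilde\partial T}
\newcommand{\har}{\mu_{\mathrm{har}}}
\DeclareMathOperator{\val}{val}

\title{Growth of Tree Factorials: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini defined the logarithmic factorials of a rooted metric tree by a greedy choice of paths. He proved that, on a weakly complete tree, they grow linearly exactly when the random walk is transient. In that case the slope is the energy of the unit current flow, and the chosen paths are equidistributed for the harmonic measure.

We derive this theorem from two elementary inequalities for the greedy choice, followed by Cauchy--Schwarz and a passage to the limit. The first inequality also shows that the factorials are well defined.
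\end{abstract}

\maketitle

\section{Introduction}

Fix a tree $T$ with a root $\rt$ and a non-empty edge set $E$. Edges point away from the root, and each edge $e$ has a length $\ell(e)>0$. We write $[\rt,v]$ for the path from the root to a vertex $v$. The maximal oriented paths issued from $\rt$ form the \emph{extended boundary} $\bd$. Such a path either ends at a leaf or is infinite; the infinite ones, called \emph{rays}, form the boundary $\partial T$. Each $\rho\in\bd$ has a \emph{capacity} $\chi(\rho)\in\{1,2,\dots,\infty\}$, which is $1$ if $\rho$ is a ray. The basic case is $\chi\equiv1$. For a function $f:E\to[0,\infty)$ and a path $P$, put
\[
\ell_f(P):=\sum_{e\in P}\ell(e)f(e),\qquad \ell(P):=\sum_{e\in P}\ell(e).
\]

A \emph{greedy sequence} $\rho_0,\rho_1,\dots$ in $\bd$, called a factorial-determining sequence in~\cite{Am}, is built as follows. Given $\rho_0,\dots,\rho_{n-1}$, let $\omega_n(e)$ be the number of indices $j<n$ with $e\in\rho_j$. Say that $\rho\in\bd$ is \emph{available at time $n$} if it occurs fewer than $\chi(\rho)$ times among $\rho_0,\dots,\rho_{n-1}$. For such a path the quantity
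\[
\ell_{\omega_n}(\rho)=\sum_{j<n}\ell(\rho\cap\rho_j)
\]
is finite. Take for $\rho_n$ any available path that minimizes it, and set $a_n:=\ell_{\omega_n}(\rho_n)$. This defines $\rho_n$ for $0\le n<N$, where $N:=\sum_\rho\chi(\rho)$. If $N$ is finite, we put $a_n:=\infty$ for $n\ge N$.

\begin{thm}[{Amini \cite[Theorems 1.1 and 1.3]{Am}}]\label{thm:inv}
The numbers $a_n$ are determined by the rooted metric tree underlying $(T,\ell)$ and by $\chi$. In particular, they are the same for all greedy sequences.
\end{thm}

The number $a_n$ is the \emph{logarithmic factorial} of $n$. For the tree of residue classes of a set of integers in a local field, it is the valuation of Bhargava's factorial, and Theorem~\ref{thm:inv} goes back to~\cite{Bh}. Grinberg and Petrov~\cite{GP} have since given a short proof for general ultrametrics, by showing that greedy sets optimize the sum of pairwise distances. Our subject is the main theorem of~\cite{Am}, which describes greedy sequences asymptotically.

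\subsection{Growth and equidistribution}
Suppose now that $T$ is infinite and locally finite. The sets $B_e:=\{\rho\in\bd: e\in\rho\}$ are a basis of clopen sets for a compact topology on $\bd$. A \emph{unit flow} is a function $\theta:E\to[0,\infty)$ such that
\[
\sum_{\rt w\in E}\theta(\rt w)=1,\qquad \theta(uv)=\sum_{vw\in E}\theta(vw)\quad\text{for every }uv\in E.
\]
It vanishes on the edges that end at leaves, and it defines a probability measure $\mu_\theta$, carried by $\partial T$, with $\mu_\theta(B_e)=\theta(e)$. For $f,g:E\to[0,\infty)$, write $\langle f,g\rangle:=\sum_e\ell(e)f(e)g(e)$, and call $\|f\|^2:=\langle f,f\rangle$ the \emph{energy} of $f$. The \emph{effective resistance} of the tree is
\[
R:=\inf\bigl\{\|\theta\|^2:\ \theta\text{ is a unit flow}\bigr\}\in(0,\infty].
\]
Classically, the random walk on $T$ with conductances $1/\ell(e)$ is transient if and only if $R<\infty$. In that case exactly one unit flow $\eta$ has energy $R$. It is the \emph{unit current flow}, and $\har:=\mu_\eta$ is the \emph{harmonic measure}; see \cite{TL,RL,LP}. We need nothing else about random walks or electrical networks.

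The pair $(T,\ell)$ is \emph{weakly complete} if every ray of finite length passes through infinitely many vertices with at least two children.

\begin{thm}[{Amini \cite[Theorems 1.6 and 1.7]{Am}}]\label{thm:main}
Let $T$ be infinite and locally finite, let $(T,\ell)$ be weakly complete, and let all capacities be finite. Every greedy sequence has the following properties.
\begin{itemize}
\item[(1)] The ratio $a_n/n$ tends to $R$. Thus its limit is finite if and only if the random walk is transient, and it then equals $\|\eta\|^2$.
\item[(2)] If the walk is transient, then $N=\infty$, we have $\omega_n(e)/n\to\eta(e)$ for every edge $e$, and the measures $\frac1n\sum_{j<n}\delta_{\rho_j}$ converge weakly to $\har$.
\end{itemize}
\end{thm}

Our proof rests on the two inequalities
\begin{equation}\label{eq:two}
\ell_{\omega_n}([\rt,v])-\ell([\rt,v])\ \le\ a_n\ \le\ \ell_{\omega_n}(\rho)
\qquad\text{for every vertex $v$ and every ray $\rho$.}
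\end{equation}
The left one comes from looking at the last chosen path through each vertex, and it bounds the energy of any limit of $\omega_n/n$. The right one is little more than the definition of $a_n$, and it gives $a_n\le nR$ by Cauchy--Schwarz.

\subsection{Relation to earlier proofs}
The proof in~\cite{Am} replaces the greedy choice by a local weighting process. It establishes a recursion over subtrees, the exhaustiveness of the process, and the superadditivity of $(a_n)$. It then expresses $\lim\omega_n/n$ as a product involving the growth rates of all subtrees, and it uses a theorem of R.~Lyons on the $\ell_\eta$-length of almost every ray. None of these steps is needed here, nor is Theorem~\ref{thm:inv}. We do keep from~\cite{Am} the weighted lengths $\ell_{\omega_n}$ and the closing argument, in which the energy of a limit flow is bounded by integrating its potential.

General potential theory offers a second route. If $T$ has no leaves and every ray has infinite length, greedy sequences are the Leja sequences of the kernel $\ell(\rho\cap\tau)$. The transient case then follows from a theorem of L\'opez Garc\'ia and Saff \cite[Theorem 2.1]{LS}, once the maximum principle is checked for this kernel. That route goes through Choquet's theorem on the transfinite diameter and the Frostman--Fuglede bound on the equilibrium potential (see~\cite{FN} for both), and it must recover $a_n$ from the sums $a_0+\dots+a_n$. We bound $a_n$ itself, and we use no information on the equilibrium potential.

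Two further debts should be recorded. Our use of Cauchy--Schwarz is the length--area method, brought to networks by Duffin~\cite{Du}. Also, for $\chi\equiv1$, the left inequality in~\eqref{eq:two} can be deduced from the optimality theorem of~\cite{GP} by deleting a point from a greedy set. Our direct proof uses only that the choice is also greedy inside each subtree, an observation that underlies the recursions of \cite{Jo,Am}.

\subsection{Organization of the paper}
Section~\ref{sec:basic} proves~\eqref{eq:two} and deduces Theorem~\ref{thm:inv}. Section~\ref{sec:growth} proves Theorem~\ref{thm:main}. Section~\ref{sec:concl}, which is not needed for either theorem, removes the hypotheses on lengths and capacities and recovers the other formulations given in~\cite{Am}.

\section{Basic properties of greedy sequences}\label{sec:basic}

In this section $T$ need not be locally finite, and capacities may be infinite.

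We first check that the minimum defining $a_n$ is attained for $1\le n<N$. On an available path $\rho$, the edges with $\omega_n>0$ form a finite initial segment of some $\rho_j$ with $j<n$. So $\ell_{\omega_n}(\rho)$ is a partial sum of one of $n$ fixed series with positive terms, and any non-empty set of such partial sums has a least element.

\subsection{The two inequalities}
Since $\omega_n\le\omega_{n+1}$, the next statement contains the left half of~\eqref{eq:two}.

\begin{prop}\label{prop:last}
For every $n<N$ and every vertex $v$,
\[
\sum_{e\in[\rt,v]}\ell(e)\bigl(\omega_{n+1}(e)-1\bigr)\le a_n .
\]
\end{prop}

\begin{proof}
The edges of $[\rt,v]$ with $\omega_{n+1}=0$ form a final segment and contribute negative terms. We may therefore assume that $v$ lies on one of $\rho_0,\dots,\rho_n$.

Write $\rho^x$ for the part of a path $\rho$ that comes after its vertex $x$. For $x\in[\rt,v]$, let $k$ be the largest index at most $n$ with $x\in\rho_k$, and put
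\[
p(x):=\ell_{\omega_k}(\rho_k^x).
\]
Then $0\le p(x)<\infty$ and $p(\rt)=a_n$.

Let $xy$ be an edge of $[\rt,v]$, and let $k\ge j$ be the indices attached to $x$ and $y$. The path $\rho_k$ was available at time $j$, so $\ell_{\omega_j}(\rho_j)\le\ell_{\omega_j}(\rho_k)$. Cancelling the common part $[\rt,x]$ and using $\omega_j\le\omega_k$, we get
\[
\ell(xy)\,\omega_j(xy)+p(y)=\ell_{\omega_j}(\rho_j^x)\le\ell_{\omega_j}(\rho_k^x)\le p(x).
\]
As $\rho_j$ is the last of $\rho_0,\dots,\rho_n$ to use $xy$, we have $\omega_j(xy)=\omega_{n+1}(xy)-1$. Adding these inequalities along $[\rt,v]$ bounds the sum in the statement by $p(\rt)-p(v)\le a_n$.
\end{proof}

The right half of~\eqref{eq:two} is the only place where weak completeness enters.

\begin{prop}\label{prop:ray}
If $(T,\ell)$ is weakly complete, then $a_n\le\ell_{\omega_n}(\rho)$ for every integer $0\le n\le N$ and every ray $\rho$.
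\end{prop}

\begin{proof}
If $\rho$ is available at time $n$, this is the definition of $a_n$. Otherwise $\omega_n\ge1$ on $\rho$, so there is nothing to prove unless $\ell(\rho)<\infty$. In that case infinitely many edges branch off $\rho$. Each $\rho_j$ contains at most one of them, so one of them has $\omega_n=0$. Any $\tau\in\bd$ through this edge is available, and $\omega_n$ vanishes on $\tau\setminus\rho$. Hence $a_n\le\ell_{\omega_n}(\tau)\le\ell_{\omega_n}(\rho)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inv}}
We use a descent in the tree, as in \cite[Proposition 4.6]{Am}. Let $(\rho'_j)$ be a second greedy sequence, with weights $\omega'_j$ and values $a'_j$, and let $n<N$. On the edges leaving the root, $\omega_n$ sums to $n$ and $\omega'_{n+1}$ sums to $n+1$. Both functions are conserved at every other vertex that is not a leaf. Walking down from the root, we can thus build a path $\rho\in\bd$ with
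\[
\omega_n(e)<\omega'_{n+1}(e)\qquad\text{for all }e\in\rho .
\]
On the last edge of $\rho$, or on a sufficiently remote edge if $\rho$ is a ray, the two sides count the occurrences of $\rho$ in $\rho_0,\dots,\rho_{n-1}$ and in $\rho'_0,\dots,\rho'_n$. The second count is at most $\chi(\rho)$, so $\rho$ is available at time $n$ for the first sequence. Proposition~\ref{prop:last}, applied to the second sequence and to the vertices of $\rho$, gives
\[
a_n\le\ell_{\omega_n}(\rho)\le\sum_{e\in\rho}\ell(e)\bigl(\omega'_{n+1}(e)-1\bigr)\le a'_n .
\]
By symmetry $a_n=a'_n$. Finally, the greedy rule involves only $\chi$, the set $\bd$ and the lengths $\ell(\rho\cap\tau)$, and the last two depend only on the rooted metric tree. \qed

\section{Growth of the factorials and equidistribution}\label{sec:growth}

We now work under the hypotheses of Theorem~\ref{thm:main}. For $f:E\to[0,\infty)$ we have $\ell_f=\sum_e\ell(e)f(e)\mathbf 1_{B_e}$ on $\bd$. Integrating term by term, we obtain, for every unit flow $\theta$,
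\begin{equation}\label{eq:int}
\langle f,\theta\rangle=\int_{\partial T}\ell_f\,d\mu_\theta,
\qquad
\langle f,\omega_n\rangle=\sum_{j<n}\ell_f(\rho_j).
\end{equation}

\subsection{The upper bound}

\begin{prop}\label{prop:ub}
We have $a_n\le nR$ for every integer $1\le n\le N$.
\end{prop}

\begin{proof}
Let $\theta$ be a unit flow of finite energy and let $0<t<a_n$. It suffices to show that $t\le n\|\theta\|^2$. Cut $\omega_n$ off at weighted distance $t$ from the root; that is, define $g$ on $E$ by
\[
\ell(uv)\,g(uv)=\min\bigl\{t,\ell_{\omega_n}([\rt,v])\bigr\}-\min\bigl\{t,\ell_{\omega_n}([\rt,u])\bigr\}.
\]
Then $0\le g\le\omega_n$, and telescoping gives $\ell_g=\min\{t,\ell_{\omega_n}\}$ on $\bd$. So $\ell_g\le t$ everywhere, with equality on rays by Proposition~\ref{prop:ray}. Now~\eqref{eq:int} yields
\[
\langle g,\theta\rangle=t,\qquad \|g\|^2\le\langle g,\omega_n\rangle\le nt .
\]
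By Cauchy--Schwarz, $t^2\le nt\,\|\theta\|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
If $N<\infty$, then $a_N=\infty$, so $R=\infty$ by Proposition~\ref{prop:ub} and the theorem holds. Assume that $N=\infty$.

The pairs $(a_n/n,\ \omega_n/n)$ lie in the compact metrizable space $[0,\infty]\times[0,1]^E$. Let $(h,\phi)$ be the limit of any convergent subsequence. Each $\omega_n/n$ sums to $1$ at the root and is conserved at the other vertices that are not leaves. These relations involve finite sums, so they pass to $\phi$. On an edge ending at a leaf, $\omega_n$ is bounded by a finite capacity, so $\phi$ vanishes there. Hence $\phi$ is a unit flow.

Divide the left inequality of~\eqref{eq:two} by $n$ and pass to the limit. This gives $\ell_\phi([\rt,v])\le h$ for every vertex $v$, and therefore $\ell_\phi\le h$ on $\bd$. By~\eqref{eq:int} and Proposition~\ref{prop:ub},
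\begin{equation}\label{eq:chain}
R\le\|\phi\|^2=\int\ell_\phi\,d\mu_\phi\le h\le R .
\end{equation}
So $h=R$, and if $R<\infty$ then $\phi$ is the unique minimizer $\eta$. The subsequence was arbitrary. Thus $a_n/n\to R$ and, in the transient case, $\omega_n(e)/n\to\eta(e)$ for every edge $e$.

The last limit says that the mass of $B_e$ under $\frac1n\sum_{j<n}\delta_{\rho_j}$ tends to $\har(B_e)$. The functions $\mathbf 1_{B_e}$ span the locally constant functions on $\bd$, which are uniformly dense in the continuous ones. Weak convergence follows. \qed

\section{Concluding remarks}\label{sec:concl}

\subsection{Arbitrary lengths and capacities}
Let $T$ be locally finite, with any $\ell$ and $\chi$ such that $N=\infty$. Let $Z\subset\bd$ consist of the paths of infinite capacity and of the rays off which infinitely many edges branch. Equivalently, $Z$ is the complement of the union of the sets $B_e$ of finite total capacity. Define the energy of a probability measure $\mu$ on $Z$ as that of the function $e\mapsto\mu(B_e)$, and let $R_Z$ be the infimum of these energies.

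\begin{thm}
We have $a_n/n\to R_Z$. If $R_Z<\infty$, then $\frac1n\sum_{j<n}\delta_{\rho_j}$ converges weakly to the unique probability measure on $Z$ of energy $R_Z$.
\end{thm}

\begin{proof}
The bound $a_n\le\ell_{\omega_n}$ holds on $Z$: paths of infinite capacity are always available, and for the rays of $Z$ one branches off as in Proposition~\ref{prop:ray}. The proof of Proposition~\ref{prop:ub}, with integrals over $Z$, then gives $a_n\le nR_Z$.

Let $(h,\phi)$ be a subsequential limit as above. Conservation gives $\phi(e)=\mu(B_e)$ for a probability measure $\mu$ on $\bd$. If $B_e$ has finite total capacity, then $\omega_n(e)$ is bounded and $\phi(e)=0$. So $\mu$ is carried by $Z$, and~\eqref{eq:chain} holds with $\mu$ and $R_Z$ in place of $\mu_\phi$ and $R$. When $R_Z<\infty$ the minimizer is unique, by strict convexity of the energy, and we conclude as before.
\end{proof}

For finite $T$, Thomson's principle~\cite[Chapter 2]{LP} identifies $R_Z$ with the effective resistance between the root and the set of leaves of infinite capacity. This is \cite[Theorem 1.9]{Am}.

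\subsection{Subsets of local fields}
Let $S$ be an infinite subset of the valuation ring of a local field. Let $T$ be the tree of residue classes that meet $S$, modulo the powers of the maximal ideal, with $\ell\equiv1$. Its rays are the points of $\overline S$, and the rays $x$ and $y$ share $\val(x-y)$ edges. The function $\ell_{\omega_n}$ is locally constant away from the chosen points, so a Bhargava ordering of $S$ is a greedy sequence in $\overline S$, and Theorem~\ref{thm:main} applies to it. In the transient case we showed that $\ell_\eta\le R$, so equality in~\eqref{eq:chain} gives
\[
\int_{\overline S}\val(x-y)\,d\har(y)=\ell_\eta(x)=R\qquad\text{for $\har$-almost every }x .
\]
This recovers \cite[Theorem 1.8]{Am}.

\subsection{The weighting process}
In \cite[Theorem 4.4]{Am}, Theorem~\ref{thm:main} is restated for the weights $w_n$ of the local weighting process, extended by zero. Here is the translation.

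The weight $w_n$ counts $n$ paths from the root, each of which is maximal or stops at a branching vertex visited by none of the others. The candidates at step $n$ are the visited vertices that have an unused outgoing edge or are leaves with spare capacity. The process picks a candidate $x_n$ minimizing $\ell_{w_n}([\rt,x_n])$. It adds a path that leaves the used edges at $x_n$, or ends there if $x_n$ is a leaf. If $x_n$ is a branching vertex at which an older path stopped, that path is prolonged along a different edge.

Let $\rho_j\in\bd$ contain all prolongations of the path added at step $j$. Then $\omega_n=w_n$ where $w_n>0$, and $\omega_n\le1$ elsewhere. Every available path passes through a candidate, so its weighted length is at least $\ell_{w_n}([\rt,x_n])=\ell_{\omega_n}(\rho_n)$. Hence $(\rho_j)$ is greedy, and $w_n/n\to\eta$ pointwise in the transient case.

Finally, let $\mu_n$ be probability measures with $\mu_n(B_e)=w_n(e)/n$ whenever $e$ is followed by a weighted edge. If $\eta(e)>0$, this applies to $e$ for all large $n$, so $\mu_n(B_e)\to\eta(e)$. Such edges carry total $\eta$-mass $1$ in each generation, which forces $\mu_n(B_e)\to0$ for all other edges. Thus $\mu_n\to\har$ weakly.

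\end{document}
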